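\documentclass[reqno]{amsart}
\usepackage{amsmath, amsfonts, amsthm, amssymb, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\qp}[2]{\left(#1;q\right)_{#2}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\pbar}{\overline{p}}
\newcommand{\dd}{\mathbf{d}}

\keywords{Partitions, rank, crank, $k$-rank, spt-crank, minimal excludant,
unimodality, Bailey pairs, Bailey's Lemma}
\subjclass[2020]{Primary 11P81, 05A17, 05A20, 33D15}

\title{The Andrews-Dyson-Rhoades and Bringmann-Mahlburg Inequalities
for All $k$-Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\allowdisplaybreaks
\begin{document}

\begin{abstract}
Chen, Ji, and Zang proved that the tails of the crank and the rank of partitions
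interlace, settling conjectures of Bringmann and Mahlburg and of Andrews, Dyson,
and Rhoades. The crank and the rank are the first two of Garvan's $k$-ranks, and
for the later $k$-ranks such inequalities have been known only asymptotically.
We prove that the tails of the $k$-rank and the $(k+1)$-rank interlace for every
$k\ge2$ and every $n$, and we find all cases of equality. The interlacing
persists when the sizes of the first $k-1$ Durfee squares are fixed. We also
determine every inequality between two tails that holds for all $n$, and extend
this to minimal excludant functions of every modulus. The proofs use Bailey's
Lemma to pass to truncated spt-crank functions, which we expand in characters of
$SL_2$ acting on complete intersections.
\end{abstract}

\maketitle

\section{Introduction}

A partition of $n$ is a way of writing $n$ as an unordered sum of positive
integers, and $p(n)$ is the number of these. Dyson's rank is obtained by
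subtracting the number of parts from the largest part. For example, $3$, $2+1$,
and $1+1+1$ have ranks $2$, $0$, and $-2$. In this article we compare the
distributions in an infinite family of statistics that contains the rank. Our
notation for products and Gaussian polynomials is
\begin{align*}
\qp{z}{n}&=\prod_{j=0}^{n-1}(1-zq^j),
&\qp{z_1,\dots,z_s}{n}&=\prod_{i=1}^s\qp{z_i}{n},
&\qbin{n}{j}&=\frac{\qp{q}{n}}{\qp{q}{j}\qp{q}{n-j}},
\end{align*}
with $n=\infty$ allowed in the products.

For $k\ge1$, Garvan \cite{Garvan1} studied the numbers $N_k(m,n)$ given by
\begin{align}\label{EqNk}
\sum_{n=0}^\infty N_k(m,n)q^n
=\frac{1}{\qp{q}{\infty}}\sum_{r=1}^\infty
(-1)^{r-1}q^{\frac{r((2k-1)r-1)}{2}+|m|r}(1-q^r).
\end{align}
Here $N_1(m,n)$ counts the partitions of $n$ with crank $m$ \cite{AG}, apart from
the usual anomaly at $n=1$, and $N_2(m,n)$ counts those with rank $m$. For larger
$k$, Garvan showed that $N_k(m,n)$ counts partitions by a statistic called the
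$k$-rank, which we recall in the next section. Our subject is the tails
\begin{align*}
T_k(m,n)=\sum_{j\ge m}N_k(j,n),\qquad m\ge1.
\end{align*}

Bringmann and Mahlburg \cite{BM} conjectured that
\begin{align}\label{EqCJZ}
T_1(m+1,n)\le T_2(m,n)\le T_1(m,n)
\qquad\mbox{for all } m\ge1,\ n\ge0.
\end{align}
The inequality on the right is tied to the spt-crank of Andrews, Garvan, and
Liang \cite{AGL}, whose generating function is
\begin{align*}
S_1(z,q)=\sum_{j=1}^\infty
\frac{q^j\qp{q^{j+1}}{\infty}}{\qp{zq^j,z^{-1}q^j}{\infty}}.
\end{align*}
Andrews, Dyson, and Rhoades \cite{ADR} conjectured that the coefficient of each
$q^n$ in $S_1(z,q)$ is a unimodal Laurent polynomial, and showed that this is
equivalent to $T_2(m,n)\le T_1(m,n)$. Chen, Ji, and Zang proved the right
inequality of (\ref{EqCJZ}) in \cite{CJZ1} and the left in \cite{CJZ2}, in both
cases by constructing injections. The right inequality implies that the crank
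moments exceed the rank moments, which is due to Garvan \cite{Garvan2} for even
moments and to Andrews, Chan, and Kim \cite{ACK} for all positive moments.

The question we consider is whether (\ref{EqCJZ}) continues through the whole
family, that is, whether
\begin{align}\label{EqMain}
T_k(m+1,n)\le T_{k+1}(m,n)\le T_k(m,n)
\qquad\mbox{for all } m\ge1,\ n\ge0.
\end{align}
The closest earlier work is that of Mao \cite{Mao}, who obtained asymptotic
formulas and inequalities for the $k$-ranks and their cumulation functions, with
$k$ and $m$ fixed and $n$ sufficiently large. Kim, Kim, and Seo \cite{KKS} gave
asymptotics for more general series of the same shape. The even moments of
consecutive $k$-ranks were compared for large $n$ by Waldherr \cite{Waldherr}.
Dixit and Yee \cite{DY} interpreted the differences of the symmetrized even
moments as generalized smallest parts functions, which compares those moments
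for all $n$. To our knowledge, neither inequality in (\ref{EqMain}) has been
proved for all $n$ when $k\ge2$.

We prove both for every $k\ge2$. In the next section we state this in a stronger
form, along with its consequences and an extension to minimal excludants.

\section{Preliminaries and Statement of Results}

Let $d_1(\pi)$ be the side of the Durfee square of a partition $\pi$. Let
$d_2(\pi)$ be the side of the Durfee square of the partition formed by the parts
below the first square, and so on. Thus $d_1(\pi)\ge d_2(\pi)\ge\dots$, and these
numbers are eventually zero. For $k\ge2$, the $k$-rank $r_k(\pi)$ is the number
of columns to the right of the first Durfee square that have length at most
$d_{k-1}(\pi)$, minus the number of parts below the $(k-1)$-st Durfee square. In
particular $r_2$ is the rank, and $r_k(\pi)=0$ when $d_{k-1}(\pi)=0$. By
\cite{Garvan1}, for $m\ge1$ there are $N_k(m,n)$ partitions of $n$ with
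$r_k(\pi)=m$.

Given integers $\dd=(d_1,\dots,d_{k-1})$ with $d_1\ge\dots\ge d_{k-1}\ge0$, we
let $\mathcal{P}_\dd(n)$ be the set of partitions $\pi$ of $n$ with
$d_i(\pi)=d_i$ for $1\le i\le k-1$. Our main result is the following.

\begin{theorem}\label{TheoremMain}
Suppose $k\ge2$, $m\ge1$, and $n\ge0$. For every $\dd=(d_1,\dots,d_{k-1})$,
\begin{align*}
\#\{\pi\in\mathcal{P}_\dd(n):r_k(\pi)\ge m+1\}
\le\#\{\pi\in\mathcal{P}_\dd(n):r_{k+1}(\pi)\ge m\}
\le\#\{\pi\in\mathcal{P}_\dd(n):r_k(\pi)\ge m\}.
\end{align*}
In particular (\ref{EqMain}) holds for every $k\ge2$.
\end{theorem}

\begin{theorem}\label{TheoremEquality}
Suppose $k\ge2$ and $m\ge1$. Then
\begin{align*}
T_{k+1}(m,n)=T_k(m,n)
&\quad\mbox{if and only if}\quad n\le m+k-2\mbox{ or }n=m+k,\\
T_{k+1}(m,n)=T_k(m+1,n)
&\quad\mbox{if and only if}\quad n\le 2m+4k-2.
\end{align*}
\end{theorem}

For example, the values of $T_k(m,12)$ are as follows.
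\begin{center}
\begin{tabular}{|c|cccccc|}
\hline
&$m=1$&$m=2$&$m=3$&$m=4$&$m=5$&$m=6$\\
\hline
$k=1$&35&30&24&19&14&11\\
$k=2$&35&27&21&15&11&7\\
$k=3$&29&22&15&11&7&5\\
$k=4$&22&15&11&7&5&3\\
\hline
\end{tabular}
\end{center}
The first column shows that Theorem \ref{TheoremEquality} does not extend to
$k=1$.

The tails belong to a larger family. For positive integers $A$ and $a$, let
$\operatorname{mex}_{A,a}(\pi)$ be the least of $a,a+A,a+2A,\dots$ that is not a
part of $\pi$. Following Andrews and Newman \cite{AN}, and allowing $a>A$, we let
$\pbar_{A,a}(n)$ be the number of partitions of $n$ with
$\operatorname{mex}_{A,a}(\pi)\equiv a+A\pmod{2A}$. The partitions that contain
the first $r$ terms of the progression are generated by
$q^{Ar(r-1)/2+ar}/\qp{q}{\infty}$, and so
\begin{align}\label{EqP}
P(A,a):=\sum_{n=0}^\infty\pbar_{A,a}(n)q^n
=\frac{1}{\qp{q}{\infty}}\sum_{r=1}^\infty(-1)^{r-1}q^{\frac{Ar(r-1)}{2}+ar}.
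\end{align}
Summing (\ref{EqNk}) over a tail telescopes, and we find
\begin{align}\label{EqTailsAsMex}
T_k(m,n)=\pbar_{2k-1,m+k-1}(n).
\end{align}

\begin{theorem}\label{TheoremMex}
Suppose $A$, $a$, $A'$, and $a'$ are positive integers.
\begin{enumerate}
\item[(i)] For all $n$ we have $\pbar_{A+1,a}(n)\ge\pbar_{A,a}(n)$.
\item[(ii)] If $2a\ge A$, then $\pbar_{A,a}(n)\ge\pbar_{A',a'}(n)$ holds for all
$n$ if and only if $a\le a'$ and $2a-A\le2a'-A'$.
\end{enumerate}
\end{theorem}

As a special case, the only inequalities between two tails that hold for all $n$
are those obtained by chaining (\ref{EqMain}).

\begin{corollary}\label{CorOrder}
Suppose $k$, $m$, $k'$, and $m'$ are positive integers. Then
$T_k(m,n)\ge T_{k'}(m',n)$ holds for all $n$ if and only if $m\le m'$ and
$m+k\le m'+k'$.
\end{corollary}

Next we give the analogue of the Andrews-Dyson-Rhoades conjecture. For $k\ge2$
and $\dd$ as above we set
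\begin{align*}
W_\dd&=\frac{q^{d_1^2+\dots+d_{k-1}^2}}
{\qp{q}{d_1-d_2}\cdots\qp{q}{d_{k-2}-d_{k-1}}},
\end{align*}
where the denominator is $1$ when $k=2$, and we define
\begin{align*}
S_k(z,q)&=\sum_{\dd}W_\dd\sum_{j=1}^{d_{k-1}}
\frac{q^j}{\qp{q}{j}\qp{zq^j,z^{-1}q^j}{d_{k-1}-j+1}}
=\sum_{n=1}^\infty\sum_{m=-\infty}^\infty N_{S_k}(m,n)z^mq^n.
\end{align*}

\begin{corollary}\label{CorSpt}
For $k\ge2$ and $m\ge0$ we have
$N_{S_k}(-m,n)=N_{S_k}(m,n)\ge N_{S_k}(m+1,n)\ge0$. Furthermore,
\begin{align*}
\sum_{m=-\infty}^\infty N_{S_k}(m,n)
=\sum_{m=1}^\infty m^2\left(N_k(m,n)-N_{k+1}(m,n)\right).
\end{align*}
\end{corollary}

The last expression is one of the smallest parts functions of \cite{DY}, so
$S_k(z,q)$ supplies a unimodal spt-crank for it. We also obtain the moment
inequalities of every order, and the reordering that Bringmann and Mahlburg
\cite{BM} formulated for $k=1$.

\begin{corollary}\label{CorMoments}
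Suppose $k\ge2$.
\begin{enumerate}
\item[(i)] If $s>0$ and $n\ge k$, then
$\sum_{m\ge1}m^sN_k(m,n)>\sum_{m\ge1}m^sN_{k+1}(m,n)$.
\item[(ii)] There is a permutation $\tau$ of the partitions of $n$ that preserves
$d_1,\dots,d_{k-1}$ and satisfies $|r_k(\pi)|-|r_{k+1}(\tau(\pi))|\in\{0,1\}$ for
every $\pi$.
\end{enumerate}
\end{corollary}

We do not reprove (\ref{EqCJZ}). Its right inequality is quoted from \cite{CJZ1}
for the cases $A=1$ and $A'=1$ of Theorem \ref{TheoremMex}, and hence for the
crank in Corollary \ref{CorOrder}. It is used nowhere else.

Section 3 contains the series identities, which express the differences we need
through two truncated spt-crank functions. Section 4 establishes the unimodality
properties of these two functions. Theorems \ref{TheoremMain} and
\ref{TheoremEquality} are proved in Section 5, Theorem \ref{TheoremMex} in
Section 6, and the corollaries in Section 7. We end with a few remarks in
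Section 8.

\section{Proof of Series Identities}

All series in this section are formal power series in $q$ whose coefficients are
Laurent polynomials in $z$. We write $[z^m]F$ for the coefficient of $z^m$ in
$F$. By a Bailey pair we always mean one relative to $(1,q)$, that is, sequences
$(\alpha,\beta)$ with
\begin{align*}
\beta_L=\sum_{r=0}^L\frac{\alpha_r}{\qp{q}{L-r}\qp{q}{L+r}}.
\end{align*}
We need two cases of Bailey's Lemma \cite[Chapter 3]{Andrews}. If
$(\alpha,\beta)$ is a Bailey pair, then
\begin{align}
\label{EqBailey1}
\sum_{j=0}^L\frac{q^{j^2}\beta_j}{\qp{q}{L-j}}
&=\sum_{r=0}^L\frac{q^{r^2}\alpha_r}{\qp{q}{L-r}\qp{q}{L+r}},\\
\label{EqBailey2}
\frac{1}{\qp{zq,z^{-1}q}{L}}\sum_{j=0}^L\qp{z,z^{-1}}{j}q^j\beta_j
&=\frac{\alpha_0}{\qp{q}{L}^2}+\sum_{r=1}^L
\frac{(1-z)(1-z^{-1})q^r\alpha_r}
{(1-zq^r)(1-z^{-1}q^r)\qp{q}{L-r}\qp{q}{L+r}}.
\end{align}
These are the cases $\rho_1,\rho_2\to\infty$ and $\rho_1=z$, $\rho_2=z^{-1}$. The
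use of (\ref{EqBailey2}) with $L\to\infty$ to produce an spt-crank comes from
\cite{AGL}, and it is applied to other Bailey pairs in \cite{JS}. For us it is
essential that $L$ stay finite.

We use four known Bailey pairs. Each has $\alpha_0=\beta_0=1$, and for $r,j\ge1$,
\begin{align*}
\alpha^{(0)}_r&=2(-1)^r,
&\beta^{(0)}_j&=\frac{(-1)^j}{(q^2;q^2)_j},\\
\alpha^{(1)}_r&=(-1)^rq^{r(r-1)/2}(1+q^r),
&\beta^{(1)}_j&=0,\\
\alpha^{(2)}_r&=2(-1)^rq^{r^2},
&\beta^{(2)}_j&=\frac{1}{(q^2;q^2)_j},\\
\alpha^{(3)}_r&=(-1)^rq^{r(3r-1)/2}(1+q^r),
&\beta^{(3)}_j&=\frac{1}{\qp{q}{j}}.
\end{align*}
Pair $(1)$ is the unit Bailey pair, and (\ref{EqBailey1}) turns it into pair
$(3)$. Pair $(0)$ is Gauss's identity
$\sum_{i=0}^{2j}(-1)^i\qbin{2j}{i}=(q;q^2)_j$, and pair $(2)$ is the same
identity with $q$ replaced by $q^{-1}$.

For nonnegative integers $L$, $A$, and $a$ we define a finite form of
(\ref{EqP}),
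\begin{align*}
B_L(A,a)=\sum_{r=1}^L
\frac{(-1)^{r-1}q^{\frac{Ar(r-1)}{2}+ar}}{\qp{q}{L-r}\qp{q}{L+r}}.
\end{align*}

\begin{lemma}
For $A,a\ge0$ we have
\begin{align}
\label{EqChain}
B_L(A+2,a+1)&=\sum_{j=0}^L\frac{q^{j^2}B_j(A,a)}{\qp{q}{L-j}},\\
\label{EqLimit}
P(A+2,a+1)&=\sum_{j=0}^\infty q^{j^2}B_j(A,a),\\
\label{EqShiftFinite}
B_L(A,a)&=\frac{q^a}{\qp{q}{L-1}\qp{q}{L+1}}
-q^a\sum_{i,j\ge0}q^{Li+(L+1)j}B_{L-1}(A,a+A+i+j),
\end{align}
with $L\ge1$ in (\ref{EqShiftFinite}). For $A,a\ge1$ we have
\begin{align}\label{EqShift}
P(A,a)=\frac{q^a}{\qp{q}{\infty}}-q^aP(A,a+A).
\end{align}
\end{lemma}
\begin{proof}
Replacing $(A,a)$ by $(A+2,a+1)$ multiplies the $r$-th term of $B_L(A,a)$ by
$q^{r^2}$. Hence (\ref{EqChain}) is an instance of (\ref{EqBailey1}). Letting
$L\to\infty$ and multiplying by $\qp{q}{\infty}$ gives (\ref{EqLimit}).

For the other two identities we separate the term $r=1$ and put $r=s+1$ in the
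rest. The exponent of $q$ becomes $a+\frac{As(s-1)}{2}+(a+A)s$, which proves
(\ref{EqShift}). For (\ref{EqShiftFinite}) we additionally use
\begin{align*}
\frac{1}{\qp{q}{L+1+s}}
=\frac{1}{\qp{q}{L-1+s}(1-q^{L+s})(1-q^{L+1+s})}
=\frac{1}{\qp{q}{L-1+s}}\sum_{i,j\ge0}q^{Li+(L+1)j+(i+j)s}.
\end{align*}
\end{proof}

For the rank, the recurrence (\ref{EqShift}) goes back to Dyson \cite{Dyson}. We
now introduce two truncated spt-crank functions, one for odd $A$ and one for even
$A$:
\begin{align*}
O_L(z,q)&=\sum_{j=1}^L\frac{q^j}{\qp{q}{j}\qp{zq^j,z^{-1}q^j}{L-j+1}},
&E_L(z,q)&=\sum_{\substack{1\le j\le L\\ j\text{ odd}}}
\frac{q^j}{(q^2;q^2)_j\qp{zq^j,z^{-1}q^j}{L-j+1}}.
\end{align*}

\begin{lemma}
For $m\ge1$ we have
\begin{align}
\label{EqOdd}
B_L(1,m)-B_L(3,m+1)&=[z^{m-1}]O_L(z,q)-[z^m]O_L(z,q),\\
\label{EqEven}
B_L(0,m)-B_L(2,m+1)&=[z^{m-1}]E_L(z,q)-[z^{m+1}]E_L(z,q).
\end{align}
Also,
\begin{align}\label{EqEvenZero}
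B_L(0,0)-B_L(2,1)=\frac{1-(-1)^L}{2(q^2;q^2)_L}.
\end{align}
\end{lemma}
\begin{proof}
Suppose $(\alpha,\beta)$ is a Bailey pair with $\alpha_0=\beta_0=0$. Dividing
(\ref{EqBailey2}) by $(1-z)(1-z^{-1})$ gives
\begin{align*}
F:=\sum_{j=1}^L\frac{q^j\beta_j}{\qp{zq^j,z^{-1}q^j}{L-j+1}}
=\sum_{r=1}^L\frac{q^r\alpha_r}{(1-zq^r)(1-z^{-1}q^r)\qp{q}{L-r}\qp{q}{L+r}}.
\end{align*}
Multiplying two geometric series, we have
\begin{align}\label{EqGeometric}
\frac{1}{(1-zq^r)(1-z^{-1}q^r)}
=\sum_{m=-\infty}^\infty\frac{z^mq^{|m|r}}{1-q^{2r}}.
\end{align}
Thus for $m\ge1$,
\begin{align}
\label{EqStepOne}
[z^{m-1}]F-[z^m]F
&=\sum_{r=1}^L\frac{q^{mr}\alpha_r}{(1+q^r)\qp{q}{L-r}\qp{q}{L+r}},\\
\label{EqStepTwo}
[z^{m-1}]F-[z^{m+1}]F
&=\sum_{r=1}^L\frac{q^{mr}\alpha_r}{\qp{q}{L-r}\qp{q}{L+r}}.
\end{align}

First we take pair $(3)$ minus pair $(1)$. Then $F=O_L(z,q)$ and
\begin{align*}
\alpha_r=(-1)^{r-1}q^{r(r-1)/2}(1-q^{r^2})(1+q^r),
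\end{align*}
so (\ref{EqStepOne}) is (\ref{EqOdd}). Next we take half the difference of pair
$(2)$ and pair $(0)$. Then $F=E_L(z,q)$ and $\alpha_r=(-1)^{r-1}(1-q^{r^2})$, so
(\ref{EqStepTwo}) is (\ref{EqEven}). The defining relation of this last Bailey
pair is (\ref{EqEvenZero}).
\end{proof}

The next lemma connects $B_L$ with the $k$-rank. Its first step is Garvan's
dissection of the Ferrers diagram \cite{Garvan1}, with the Durfee squares held
fixed.

\begin{lemma}\label{LemmaDurfee}
Suppose $k\ge2$, $m\ge1$, $\dd=(d_1,\dots,d_{k-1})$, and $L=d_{k-1}$. Then
\begin{align}
\label{EqDurfee1}
\sum_{n=0}^\infty\#\{\pi\in\mathcal{P}_\dd(n):r_k(\pi)\ge m\}q^n
&=W_\dd B_L(1,m),\\
\label{EqDurfee2}
\sum_{n=0}^\infty\#\{\pi\in\mathcal{P}_\dd(n):r_{k+1}(\pi)\ge m\}q^n
&=W_\dd B_L(3,m+1).
\end{align}
\end{lemma}
\begin{proof}
Once the $k-1$ squares are removed, the diagram falls into pieces that may be
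chosen independently. To the right of the first square are columns of length at
most $d_1$. For $2\le i\le k-1$, to the right of the $i$-th square is a partition
inside a $d_i\times(d_{i-1}-d_i)$ rectangle. Below the last square are parts of
size at most $L$. Therefore
\begin{align*}
\sum_{n=0}^\infty\sum_{\pi\in\mathcal{P}_\dd(n)}z^{r_k(\pi)}q^n
=\frac{q^{d_1^2+\dots+d_{k-1}^2}}
{\qp{zq}{L}\qp{q^{L+1}}{d_1-L}\qp{z^{-1}q}{L}}
\prod_{i=2}^{k-1}\qbin{d_{i-1}}{d_i}
=\frac{W_\dd}{\qp{zq,z^{-1}q}{L}}.
\end{align*}
By (\ref{EqBailey2}) with the unit Bailey pair,
\begin{align*}
\frac{1}{\qp{zq,z^{-1}q}{L}}
=\frac{1}{\qp{q}{L}^2}+\sum_{r=1}^L
\frac{(1-z)(1-z^{-1})(-1)^rq^{r(r+1)/2}(1+q^r)}
{(1-zq^r)(1-z^{-1}q^r)\qp{q}{L-r}\qp{q}{L+r}}.
\end{align*}
For any series $G$, the sum of the coefficients of $z^m,z^{m+1},\dots$ in
$(1-z)(1-z^{-1})G$ telescopes to $[z^m]G-[z^{m-1}]G$. When $G$ is the series in
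(\ref{EqGeometric}) and $m\ge1$, this is $-q^{(m-1)r}/(1+q^r)$. So the sum of the
coefficients of $z^m,z^{m+1},\dots$ in $1/\qp{zq,z^{-1}q}{L}$ is $B_L(1,m)$, which
proves (\ref{EqDurfee1}).

For (\ref{EqDurfee2}) we apply (\ref{EqDurfee1}) with $k+1$ in place of $k$ and
with the squares $(\dd,j)=(d_1,\dots,d_{k-1},j)$. Since
$W_{(\dd,j)}=W_\dd q^{j^2}/\qp{q}{L-j}$, the sum over $0\le j\le L$ is evaluated
by (\ref{EqChain}).
\end{proof}

\section{Unimodality for $O_L(z,q)$ and $E_L(z,q)$}

We write $F\succeq G$ if every coefficient of the power series $F-G$ is
nonnegative. We call a series $F(z,q)$ unimodal if the coefficient of each $q^n$
is a sum, possibly empty, of Laurent polynomials of the form
$z^{-h}+z^{-h+1}+\dots+z^h$ with $h$ a nonnegative integer. Such a series
satisfies $[z^{m-1}]F\succeq[z^m]F$ for $m\ge1$. A sum of unimodal series is
unimodal, and so is the product of a unimodal series with a power series in $q$
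having nonnegative integer coefficients.

The difficulty with $O_L(z,q)$ is that the product
$1/\qp{zq^j,z^{-1}q^j}{L-j+1}$ is not unimodal. The following lemma provides a
factor that repairs this. Deducing unimodality from representations of $SL_2$ is
a classical method, surveyed in \cite{Stanley2}. The rings we use are close to
the coordinate rings of jet schemes of the nilpotent cone, which are known to be
complete intersections \cite{Mustata}. Hilbert series of jet schemes were applied
to partitions in \cite{BMS}. We give a direct proof of what we need.

\begin{lemma}\label{LemmaCharacter}
Suppose $1\le j\le L$ and let $\ell=L-j+1$. Then the series
\begin{align*}
Z_{j,L}(z,q)=\frac{\qp{q^{2j}}{2\ell-1}}{\qp{q^j,zq^j,z^{-1}q^j}{\ell}}
\end{align*}
is unimodal.
\end{lemma}
\begin{proof}
The group $SL_2(\mathbb{C})$ acts on binary quadratic forms $xX^2+2yXY+wY^2$ and
preserves $y^2-xw$. We take $\ell$ such forms, with coefficients $x_i,y_i,w_i$
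for $j\le i\le L$. Let $R$ be the polynomial ring over $\mathbb{C}$ in these
$3\ell$ variables, graded so that $x_i$, $y_i$, and $w_i$ have degree $i$. Each
graded piece of $R$ is a finite-dimensional representation of $SL_2(\mathbb{C})$
on which $-I$ acts trivially. Put $z=\zeta^2$. The matrix
$\operatorname{diag}(\zeta,\zeta^{-1})$ has eigenvalues $z,1,z^{-1}$ on the span
of $x_i,y_i,w_i$, and so its graded trace on $R$ is
$1/\qp{q^j,zq^j,z^{-1}q^j}{\ell}$.

We set $x(u)=\sum_{i=j}^Lx_iu^i$, define $y(u)$ and $w(u)$ in the same way, and
write
\begin{align*}
y(u)^2-x(u)w(u)=\sum_{e=2j}^{2L}f_eu^e.
\end{align*}
There are $2\ell-1$ polynomials $f_e$. Each $f_e$ is homogeneous of degree $e$,
and each is invariant because the left side is invariant for every $u$.

We claim that the common zero set of the $f_e$ in $\mathbb{C}^{3\ell}$ has
dimension at most $\ell+1$. A point of this set is a triple of polynomials with
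$y(u)^2=x(u)w(u)$. If $y(u)=0$, then $x(u)=0$ or $w(u)=0$, so these points form a
set of dimension $\ell$. Now fix $y(u)\ne0$. Then $x(u)$ is a nonzero constant
times one of the finitely many monic divisors of $y(u)^2$, and $x(u)$ determines
$w(u)$. Thus the projection to $y(u)\in\mathbb{C}^\ell\setminus\{0\}$ has fibers
of dimension at most one, and the claim follows.

Since $3\ell-(\ell+1)=2\ell-1$, the ideal generated by the $f_e$ has height
$2\ell-1$. In a positively graded polynomial ring, $s$ homogeneous elements of
positive degree that generate an ideal of height $s$ form a regular sequence.
This is the Cohen-Macaulay property; see \cite[Section 3]{Stanley1}. So if we set
$R_e=R/(f_{2j},\dots,f_{e-1})$, with $R_{2j}=R$, then for $2j\le e\le2L$ the
sequence
\begin{align*}
0\longrightarrow R_e\overset{f_e}{\longrightarrow}R_e
\longrightarrow R_{e+1}\longrightarrow0
\end{align*}
is exact. Its maps commute with $SL_2(\mathbb{C})$, and multiplication by $f_e$
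raises degrees by $e$. Hence the graded trace on $R_{e+1}$ is $1-q^e$ times the
graded trace on $R_e$. It follows that the graded trace on $R_{2L+1}$ is
$Z_{j,L}(z,q)$.

Each graded piece of $R_{2L+1}$ is a direct sum of irreducible representations on
which $-I$ acts trivially. These are the irreducible representations of odd
dimension $2h+1$, and the trace of $\operatorname{diag}(\zeta,\zeta^{-1})$ on
such a representation is $z^{-h}+\dots+z^h$.
\end{proof}

\begin{proposition}\label{PropUnimodal}
For $L\ge0$ and $m\ge1$ we have
\begin{align*}
[z^{m-1}]O_L(z,q)&\succeq[z^m]O_L(z,q),
&[z^{m-1}]E_L(z,q)&\succeq[z^{m+1}]E_L(z,q).
\end{align*}
\end{proposition}
\begin{proof}
With $\ell=L-j+1$ we have $\qp{q^j}{\ell}=\qp{q}{L}/\qp{q}{j-1}$ and
$\qp{q^{2j}}{2\ell-1}=\qp{q}{2L}/\qp{q}{2j-1}$. Thus
\begin{align*}
\frac{1}{\qp{q}{j}\qp{zq^j,z^{-1}q^j}{\ell}}
=\frac{\qp{q}{L}}{\qp{q}{2L}}\cdot
\frac{\qp{q}{2j-1}}{\qp{q}{j}\qp{q}{j-1}}Z_{j,L}(z,q),
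\end{align*}
and so
\begin{align}\label{EqKey}
O_L(z,q)=\frac{1}{\qp{q^{L+1}}{L}}\sum_{j=1}^Lq^j\qbin{2j-1}{j}Z_{j,L}(z,q).
\end{align}
The Gaussian polynomials and $1/\qp{q^{L+1}}{L}$ have nonnegative integer
coefficients. Hence $O_L(z,q)$ is unimodal by Lemma \ref{LemmaCharacter}.

For $E_L(z,q)$ we let $\chi_h=z^h+z^{h-2}+\dots+z^{-h}$ and use
\begin{align*}
\frac{1}{(1-zq^i)(1-z^{-1}q^i)}&=\sum_{h=0}^\infty\chi_hq^{ih},
&\chi_g\chi_h&=\chi_{g+h}+\chi_{g+h-2}+\dots+\chi_{|g-h|}.
\end{align*}
These show that the coefficient of each $q^n$ in $E_L(z,q)$ is a sum of
polynomials $\chi_h$. Each $\chi_h$ satisfies $[z^{m-1}]\chi_h\ge[z^{m+1}]\chi_h$
for $m\ge1$.
\end{proof}

We can now prove the two inequalities on which our theorems rest.

\begin{proposition}\label{PropFinite}
For all nonnegative integers $L$, $A$, and $a$ we have
\begin{align}
\label{EqFinite1}
B_L(A,a)&\succeq B_L(A+2,a+1),\qquad\mbox{provided that }2a\ge A,\\
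\label{EqFinite2}
B_L(A+1,a)&\succeq B_L(A,a).
\end{align}
\end{proposition}
\begin{proof}
For $A=0$ and $A=1$, (\ref{EqFinite1}) follows from (\ref{EqOdd}),
(\ref{EqEven}), (\ref{EqEvenZero}), and Proposition \ref{PropUnimodal}. If
$A\ge2$ and $2a\ge A$, then $2(a-1)\ge A-2\ge0$, and by (\ref{EqChain})
\begin{align*}
B_L(A,a)-B_L(A+2,a+1)
=\sum_{j=0}^L\frac{q^{j^2}}{\qp{q}{L-j}}\left(B_j(A-2,a-1)-B_j(A,a)\right).
\end{align*}
So (\ref{EqFinite1}) follows by induction on $A$.

We prove (\ref{EqFinite2}) by induction on $L$, for all $A$ and $a$ at once. Both
sides vanish when $L=0$. For $L\ge1$, (\ref{EqShiftFinite}) gives
\begin{align*}
B_L(A+1,a)-B_L(A,a)
=q^a\sum_{i,j\ge0}q^{Li+(L+1)j}\left(B_{L-1}(A,b)-B_{L-1}(A+1,b+1)\right),
\end{align*}
where $b$ stands for $a+A+i+j$. Since $2b\ge A$, we may use (\ref{EqFinite1}) and
then the induction hypothesis to get
\begin{align*}
B_{L-1}(A,b)\succeq B_{L-1}(A+2,b+1)\succeq B_{L-1}(A+1,b+1).
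\end{align*}
Hence every term of the sum has nonnegative coefficients.
\end{proof}

\section{Proof of Theorems \ref{TheoremMain} and \ref{TheoremEquality}}

\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Let $L=d_{k-1}$. One application of (\ref{EqFinite1}) and two of
(\ref{EqFinite2}) give
\begin{align*}
B_L(1,m)\succeq B_L(3,m+1)\succeq B_L(2,m+1)\succeq B_L(1,m+1).
\end{align*}
We multiply by $W_\dd$, which has nonnegative coefficients, and apply Lemma
\ref{LemmaDurfee}. This proves the inequalities on $\mathcal{P}_\dd(n)$. Summing
over $\dd$ gives (\ref{EqMain}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{TheoremEquality}]
By Theorem \ref{TheoremMain}, the difference $T_k(m,n)-T_{k+1}(m,n)$ is at least
the contribution of the single class $\dd=(2,\dots,2)$. By Lemma
\ref{LemmaDurfee}, this contribution is the coefficient of $q^n$ in
\begin{align*}
q^{4k-4}\left(B_2(1,m)-B_2(3,m+1)\right)
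&=q^{4k-4}\left(\frac{q^m(1-q)}{\qp{q}{1}\qp{q}{3}}
-\frac{q^{2m+1}(1-q^4)}{\qp{q}{4}}\right)\\
&=q^{m+4k-4}\frac{1+q+\dots+q^m}{(1-q^2)(1-q^3)}
\succeq\frac{q^{m+4k-4}}{1-q}.
\end{align*}
So the difference is positive for $n\ge m+4k-4$.

For $n<2m+4k-3$, only the terms with $r=1$ in (\ref{EqP}) contribute to
$T_k(m,n)$ and $T_{k+1}(m,n)$. In this range (\ref{EqTailsAsMex}) gives
\begin{align}\label{EqSmallN}
T_k(m,n)&=p(n-m-k+1),&T_{k+1}(m,n)&=p(n-m-k),
\end{align}
where $p$ vanishes at negative integers. These two numbers are equal exactly when
$n\le m+k-2$ or $n=m+k$. The two ranges together cover all $n$, so the first
statement is proved.

For the second, we put $m'=m+2k$ and $n'=n-m-k$. By (\ref{EqShift}),
\begin{align*}
P(2k+1,m+k)-P(2k-1,m+k)
=q^{m+k}\left(P(2k-1,m+3k-1)-P(2k+1,m+3k+1)\right).
\end{align*}
By (\ref{EqTailsAsMex}) this says that
\begin{align*}
T_{k+1}(m,n)-T_k(m+1,n)=T_k(m',n')-T_{k+1}(m'+1,n').
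\end{align*}
If $n'\le m'+k-2$, both terms on the right vanish. If $n'=m'+k$, the right side
is $p(1)-0=1$ by (\ref{EqSmallN}). For all other $n'$, the right side is at least
$T_k(m',n')-T_{k+1}(m',n')$, which is positive by the first statement. So
equality holds exactly when $n'\le m'+k-2$, that is, when $n\le2m+4k-2$.
\end{proof}

\section{Proof of Theorem \ref{TheoremMex}}

We first show that for positive integers $A$ and $a$,
\begin{align}
\label{EqInfinite1}
P(A,a)&\succeq P(A+2,a+1),\qquad\mbox{provided that }2a\ge A,\\
\label{EqInfinite2}
P(A+1,a)&\succeq P(A,a).
\end{align}
When $A\ge2$, both follow from (\ref{EqLimit}) and Proposition \ref{PropFinite}
applied to $(A-2,a-1)$. When $A=1$, (\ref{EqInfinite1}) says that
$T_1(a,n)\ge T_2(a,n)$ for all $n$, which is the theorem of \cite{CJZ1}. From it
and the case $A=2$ of (\ref{EqInfinite2}) we obtain
$P(1,a+1)\succeq P(3,a+2)\succeq P(2,a+2)$. So by (\ref{EqShift}),
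\begin{align*}
P(2,a)-P(1,a)=q^a\left(P(1,a+1)-P(2,a+2)\right)\succeq0.
\end{align*}
This completes the proof of (\ref{EqInfinite1}) and (\ref{EqInfinite2}). The
latter is part (i).

For part (ii), suppose $a\le a'$ and $0\le2a-A\le2a'-A'$. Let $A''=A+2(a'-a)$, so
that $A''\ge A'$. The step in (\ref{EqInfinite1}) leaves $2a-A$ unchanged, so we
may apply it $a'-a$ times. We then apply (\ref{EqInfinite2}) $A''-A'$ times. This
gives
\begin{align*}
P(A,a)\succeq P(A'',a')\succeq P(A',a').
\end{align*}

Conversely, suppose $P(A,a)\succeq P(A',a')$. The two series begin with $q^a$ and
$q^{a'}$, so $a\le a'$. To obtain the other condition we let $q=e^{-t}$ with
$t\to0^+$. We set
\begin{align*}
f(x)=\exp\left(-t\left(\tfrac{Ax(x-1)}{2}+ax\right)\right),
\qquad\Delta f(x)=f(x+1)-f(x).
\end{align*}
For any absolutely summable $g$ we have
$\sum_{r\ge0}(-1)^rg(r)=\frac12g(0)-\frac12\sum_{r\ge0}(-1)^r\Delta g(r)$.
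Applying this four times gives
\begin{align*}
\sum_{r=0}^\infty(-1)^rf(r)
=\frac12-\frac{\Delta f(0)}{4}+\frac{\Delta^2f(0)}{8}-\frac{\Delta^3f(0)}{16}
+\frac{1}{16}\sum_{r=0}^\infty(-1)^r\Delta^4f(r).
\end{align*}
Here $\Delta f(0)=-at+O(t^2)$, $\Delta^2f(0)=-At+O(t^2)$, and
$\Delta^3f(0)=O(t^2)$. Also $\Delta^4f(r)$ is the integral of
$f^{(4)}(r+x_1+\dots+x_4)$ over the unit cube. So the last sum is at most
$\int_0^\infty|f^{(4)}(x)|\,dx$ in absolute value, and the substitution
$x=y/\sqrt{t}$ shows that this integral is $O(t^{3/2})$. Therefore
\begin{align*}
\qp{q}{\infty}P(A,a)=1-\sum_{r=0}^\infty(-1)^rf(r)
=\frac12-\frac{(2a-A)t}{8}+O(t^{3/2}).
\end{align*}
The same formula holds for $(A',a')$. Since $P(A,a)\ge P(A',a')$ and
$\qp{q}{\infty}>0$ for $0<q<1$, we conclude that $2a-A\le2a'-A'$. \qed

\section{Proof of the Corollaries}

\begin{proof}[Proof of Corollary \ref{CorOrder}]
In (\ref{EqTailsAsMex}) we have $A=2k-1$ and $a=m+k-1$, so that $2a-A=2m-1>0$.
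The statement is therefore a case of Theorem \ref{TheoremMex}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorSpt}]
We have $S_k(z,q)=\sum_\dd W_\dd O_{d_{k-1}}(z,q)$, which is unimodal by
(\ref{EqKey}) and Lemma \ref{LemmaCharacter}. This gives the symmetry and the
inequalities. By (\ref{EqOdd}) and Lemma \ref{LemmaDurfee}, for $m\ge1$ we have
\begin{align*}
N_{S_k}(m-1,n)-N_{S_k}(m,n)=T_k(m,n)-T_{k+1}(m,n).
\end{align*}
Multiplying by $2m-1$ and summing over $m\ge1$ gives the formula for the total.
\end{proof}

\begin{proof}[Proof of Corollary \ref{CorMoments}]
By partial summation, the difference of the two sums in (i) is
\begin{align*}
\sum_{m=1}^\infty\left(m^s-(m-1)^s\right)\left(T_k(m,n)-T_{k+1}(m,n)\right).
\end{align*}
Every term is nonnegative by Theorem \ref{TheoremMain}, and the term with
$m=n-k+1$ is positive by Theorem \ref{TheoremEquality}.

For (ii), we list $\mathcal{P}_\dd(n)$ once in decreasing order of $|r_k|$ and
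once in decreasing order of $|r_{k+1}|$. We let $\tau$ send the $i$-th entry of
the first list to the $i$-th entry of the second. The generating function in the
proof of Lemma \ref{LemmaDurfee} is invariant under $z\mapsto z^{-1}$, so both
statistics are symmetrically distributed on $\mathcal{P}_\dd(n)$. Hence Theorem
\ref{TheoremMain} also holds with $|r_k|$ and $|r_{k+1}|$ in place of $r_k$ and
$r_{k+1}$. For $m\ge1$ this means that $|r_k(\pi)|\ge m+1$ implies
$|r_{k+1}(\tau(\pi))|\ge m$, which in turn implies $|r_k(\pi)|\ge m$. So the two
absolute values differ by $0$ or $1$, as stated.
\end{proof}

\section{Concluding Remarks}

The hypothesis $2a\ge A$ cannot be removed from Theorem \ref{TheoremMex}(ii). The
pairs $(A,a)=(3,1)$ and $(A',a')=(5,2)$ satisfy $a\le a'$ and $2a-A=2a'-A'$, but
\begin{align*}
\pbar_{3,1}(40)&=p(39)-p(35)+p(28)-p(18)+p(5)=19642,\\
\pbar_{5,2}(40)&=p(38)-p(31)+p(19)-p(2)=19661.
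\end{align*}
We do not know a complete description of the inequalities when $2a<A$.

Because our inequalities are uniform in $k$, they transfer results on the rank to
$k$-ranks in which $k$ grows with $n$. Diaconis, Janson, and Rhoades \cite{DJR}
showed that the rank of a random partition of $n$, divided by $\sqrt{6n}/\pi$,
tends in distribution to the standard logistic law. Since
$T_2(m+k-2,n)\le T_k(m,n)\le T_2(m,n)$, the same is true of the $k$-rank whenever
$k\ge2$ and $k=o(\sqrt{n})$.

Our method does not reach the case $k=1$. We have
$S_1(z,q)=\qp{q}{\infty}\lim_{L\to\infty}O_L(z,q)$, and the factor
$\qp{q}{\infty}$ destroys the termwise positivity of (\ref{EqKey}). It would be
interesting to find a graded representation of $SL_2$, defined independently of
\cite{CJZ1}, whose character is $S_1(z,q)$. In the other direction, one may ask
for explicit injections that prove Theorem \ref{TheoremMain}.

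\end{document}
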